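# A short proof of the level conditional gradient theorem, and a one-loop version without the logarithm

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cheng, Lan, Masiha and Romeijn proved that their level conditional gradient method (LCG) solves convex problems with functional constraints in $O(\epsilon^{-2}\log(1/\epsilon))$ projection-free iterations, with no dependence on Lagrange multipliers. We give a half-page proof of the stronger bound $O(\epsilon^{-2})$ for a one-loop method. The idea is to choose the level *after* the linear minimization oracle has answered. We also give a short proof of the original theorem for LCG itself, with its published parameters. Both proofs treat smooth and structured nonsmooth problems together.

## 1. Known results and what is new

Consider the feasible convex problem

$$f^*=\min\{f(x):\ x\in X,\ h_1(x)\le0,\dots,h_m(x)\le 0\},$$

where the compact convex set $X$ is accessed through a linear minimization oracle (LMO). An *$\epsilon$-solution* is a point $x\in X$ with $f(x)\le f^*+\epsilon$ and $h_i(x)\le\epsilon$ for all $i$.

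**Known results.** The projection-free methods of Lan, Romeijn and Zhou [2], Asgari and Neely [3], and Wang, Pong and Woodstock [4] need $O(\epsilon^{-2})$ iterations, but their guarantees rely on an optimal Lagrange multiplier. The main theorem of Cheng, Lan, Masiha and Romeijn removes this dependence.

> **Theorem** ([1, Theorems 2.3 and 2.4]). For smooth or structured nonsmooth data, LCG finds an $\epsilon$-solution in $O(\epsilon^{-2}\log(1/\epsilon))$ inner iterations in total. The bound involves no Lagrange multiplier.

To our knowledge, [1] has the best such bound and the simplest existing proof. It uses the level-set approach of [5, 6, 7]: an inexact Newton method searches for $f^*$, and each Newton step solves a saddle problem. The logarithm counts the Newton steps. The multiplier-free bound of Deng, Lan and Lin [8], which uses quadratic subproblems, also has a root-finding logarithm.

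**What is new.** The theorem says that a certain complexity is attainable, and that LCG attains it. We prove both statements from one elementary lemma.

- **Theorem A** attains $O(\epsilon^{-2})$ under the same hypotheses, with one LMO call per iteration and a computable stopping certificate. Its proof needs no root finding, saddle subproblem, Bregman distance or extrapolation.
- **Theorem B** is the quoted theorem for unmodified LCG, with explicit constants. Its proof needs no value function, gap-function recursion or separate nonsmooth analysis.

Neither theorem assumes that a multiplier exists. Their only outside ingredient is Nesterov's smoothing theorem, stated below, which is used only for nonsmooth data. No result of [1] is used.

**Credit for ideas.** The squared-norm estimate in Theorem A is Blackwell's [9], in the form used for virtual queues [10]. Improving a bound during a single run has precedents in bundle methods [5], ray casting [11] and separation-oracle methods [12]. In Theorem B, viewing the gap as a regret follows Abernethy and Wang [13]. The prox inequality is standard, and the height-times-slope potential is Radzik's [14]. Forms of these last two tools also appear in [1].

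## 2. Setting and one lemma

Let $D>0$ be the diameter of $X$ in an arbitrary norm, and let $x^*$ be optimal. Write

$$F=(F_0,\dots,F_m)=(f,h_1,\dots,h_m),\qquad e=(1,0,\dots,0).$$

Inequalities in $\mathbb R^{m+1}$ are coordinatewise, and $|\cdot|$ is the Euclidean norm there. All we use about $x^*$ is

$$F(x^*)\le f^*e. \tag{1}$$

The hypotheses of [1] come in two versions. In each, we define the function $F^t$ that is linearized at step $t\ge1$.

**Smooth case.** Each $F_i$ is convex and $M_i$-Lipschitz on $X$, with $\beta_i$-Lipschitz gradient. Put $F_i^t=F_i$ and $\kappa_i=0$.

**Structured nonsmooth case.** Here $F_i(x)=\max_{y\in Y_i}\{\langle B_ix,y\rangle-\hat F_i(y)\}$, with $Y_i$ compact convex and $\hat F_i$ continuous convex. Let $\omega_i$ be $1$-strongly convex on $Y_i$, with minimum $0$ at $y_i$ and maximum $R_i^2$. As in [1], put

$$F_i^t(x)=\max_{y\in Y_i}\{\langle B_ix,y\rangle-\hat F_i(y)-\eta_i^t\omega_i(y)\},\qquad \eta_i^t=\frac{\|B_i\|D}{R_i\sqrt t}.$$

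Set $\beta_i=0$, $\kappa_i=\|B_i\|R_iD$ and $M_i=\|B_i\|(\|y_i\|+\sqrt2R_i)$. Both $F_i$ and $F_i^t$ are $M_i$-Lipschitz, because $\|y-y_i\|\le\sqrt2R_i$ on $Y_i$. Nesterov's theorem [15, Theorem 1] states that $F_i^t$ is convex and differentiable, with $(\|B_i\|^2/\eta_i^t)$-Lipschitz gradient.

**Both cases.** We have $\kappa_i\le M_iD$, and $\nabla F_i^t$ is $(\beta_i+\kappa_i\sqrt t/D^2)$-Lipschitz. The shifted function $H^t=F^t+\kappa/\sqrt t$ satisfies

$$F^t\le F\le H^{t+1}\le H^t. \tag{2}$$

In the smooth case these are equalities. In the nonsmooth case, the shift replaces $-\eta_i^t\omega_i\le 0$ inside the maximum by $\eta_i^t(R_i^2-\omega_i)$, which is nonnegative and nonincreasing in $t$. We will not distinguish the two cases again.

Define

$$G=D\Big(\sum_{i=0}^mM_i^2\Big)^{1/2},\qquad 
\rho_T=\max_i\Big\{\frac{2\beta_iD^2}{T+1}+\frac{3\kappa_i}{\sqrt{T+1}}\Big\}.$$

Let $A_T=T(T+1)/2$, and write $\operatorname{avg}c_t=A_T^{-1}\sum_{t=1}^Tt\,c_t$ for any sequence $c_t$. By Cauchy–Schwarz,

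$$\frac1{A_T}\sum_{t=1}^T\sqrt t\le\sqrt{\frac{T}{A_T}}=\sqrt{\frac2{T+1}}. \tag{3}$$

Both algorithms start from some $x_0\in X$, choose points $p_t\in X$, and set

$$
\begin{aligned}
\ell_t(x)&=F^t(x_{t-1})+\nabla F^t(x_{t-1})(x-x_{t-1}), & a_t&=\ell_t(p_t),\\
x_t&=(1-\alpha_t)x_{t-1}+\alpha_tp_t, & \alpha_t&=2/(t+1).
\end{aligned}\tag{4}
$$

**Lemma.** *The following hold for any choice of the points $p_t$.*

*(a) On $X$ we have $\ell_t\le F$, and all values of $F_i$ and $\ell_{t,i}$ lie in the interval $I_i=[\max_XF_i-3M_iD,\ \max_XF_i]$.*

*(b) $F(x_T)\le\operatorname{avg}a_t+\rho_T\mathbf 1$.*

*Proof.* (a) Convexity gives $\ell_t\le F^t\le F$. The Lipschitz bounds give $F_i\ge\max_XF_i-M_iD$ and $\ell_{t,i}\ge F_i(x_{t-1})-\kappa_i-M_iD$. Now use $\kappa_i\le M_iD$.

(b) Since $\|x_t-x_{t-1}\|\le\alpha_tD$, smoothness gives

$$H^t(x_t)\le(1-\alpha_t)H^t(x_{t-1})+\alpha_t\Big(a_t+\frac\kappa{\sqrt t}\Big)+\frac{\alpha_t^2}2\big(\beta D^2+\kappa\sqrt t\big).$$

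Multiply by $A_t$, and use $A_t\alpha_t=t$, $A_t\alpha_t^2\le2$ and (2):

$$A_tH^t(x_t)\le A_{t-1}H^{t-1}(x_{t-1})+ta_t+\beta D^2+2\kappa\sqrt t.$$

The first term on the right is absent for $t=1$. Sum over $t\le T$, divide by $A_T$, and use $F\le H^T$ and (3). ∎

It remains only to control the average of the bounded vectors $a_t$.

## 3. The complexity bound in one loop

We want $\operatorname{avg}a_t$ to be at most $\theta e$, up to a small error, for some level $\theta\le f^*$. For any weight vector $q$, the minimizers of $\langle q,\ell_t(x)-\theta e\rangle$ do not depend on $\theta$. So we can call the LMO first and choose the level afterwards.

**Algorithm.** Start with $q_0=0\in\mathbb R^{m+1}$ and $\theta_0=\min_X\ell_{1,0}$. For $t=1,2,\dots$, perform (4) with

$$
\begin{aligned}
p_t&\in\operatorname*{argmin}_{x\in X}\ \langle q_{t-1},\ell_t(x)\rangle,\\
\theta_t&=\min\{\theta\ge\theta_{t-1}:\ \langle q_{t-1},a_t-\theta e\rangle\le0\},\\
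q_t&=\big[q_{t-1}+t(a_t-\theta_te)\big]_+ .
\end{aligned}
$$

Explicitly, $\theta_t=\max\{\theta_{t-1},\langle q_{t-1},a_t\rangle/q_{t-1,0}\}$ if $q_{t-1,0}>0$, and $\theta_t=\theta_{t-1}$ otherwise.

**Theorem A.** *For every $T\ge1$, we have $\theta_T\le f^*$ and*

$$\max\{f(x_T)-\theta_T,\ h_1(x_T),\dots,h_m(x_T)\}\le\rho_T+\frac{5G}{\sqrt{T+1}}.$$

*Hence the computable left side certifies an $\epsilon$-solution within $O(1+\max_i\beta_iD^2/\epsilon+G^2/\epsilon^2)$ iterations.*

*Proof.* By the choice of $p_t$, part (a) of the Lemma, and (1),

$$\langle q_{t-1},a_t\rangle\le\langle q_{t-1},\ell_t(x^*)\rangle\le\langle q_{t-1},f^*e\rangle .$$

Also $\theta_0\le\ell_{1,0}(x^*)\le f^*$. By induction, $\theta=f^*$ is always admissible in the definition of $\theta_t$. Thus $\theta_t$ is well defined and $\theta_0\le\theta_t\le f^*$.

If $h_i\le0$ on all of $X$, then $a_{t,i}\le0$ and $q_{t,i}=0$ for all $t$. Such a constraint affects neither the run nor the conclusion, so discard it. Every remaining constraint has $h_i(x^*)\le0<\max_Xh_i$, so $0\in I_i$. Also $\theta_t\in[\theta_0,f^*]\subset I_0$. Therefore $c_t=a_t-\theta_te$ satisfies $|c_t|\le3G$.

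The level was chosen to make $\langle q_{t-1},c_t\rangle\le0$. Hence

$$|q_t|^2\le|q_{t-1}+tc_t|^2\le|q_{t-1}|^2+9G^2t^2,$$

and so $|q_T|^2\le9G^2TA_T$. Summing $tc_t\le q_t-q_{t-1}$ and using $\theta_t\le\theta_T$ gives

$$\operatorname{avg}a_t-\theta_Te\ \le\ \operatorname{avg}c_t\ \le\ \frac{q_T}{A_T}\ \le\ \frac{3\sqrt2\,G}{\sqrt{T+1}}\,\mathbf 1 .$$

Part (b) of the Lemma finishes the proof. ∎

In the smooth case, the algorithm needs no problem constants.

In the nonsmooth case, the rate $T^{-1/2}$ is optimal among methods that output a convex combination of $T+1$ extreme points. To see this, take $f(x)=\|x\|_2$ on the simplex in $\mathbb R^{4(T+1)}$, a standard example (compare [16]). Here $G$ is an absolute constant, and every such combination has error at least $1/(2\sqrt{T+1})$.

## 4. The theorem for LCG as published

We first restate the method of [1], with its prescribed parameters. Let $Z$ be the standard simplex in $\mathbb R^{m+1}$. Let $\nu$ be smooth and $1$-strongly convex on $Z$, and put

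$$V(r,z)=\nu(z)-\nu(r)-\langle\nabla\nu(r),z-r\rangle\ge\tfrac12|z-r|^2,\qquad \bar V=\max_{Z\times Z}V.$$

**Inner routine (CGO) at level $\theta$.** Choose any $x_0,p_0\in X$ and $r_0\in Z$. Write $b_t=a_t-\theta e$ for $t\ge1$, and $b_{-1}=b_0=\ell_1(p_0)-\theta e$. Perform (4) with

$$
\begin{aligned}
\tilde b_t&=b_{t-1}+\tfrac{t-1}t(b_{t-1}-b_{t-2}),\\
r_t&=\operatorname*{argmin}_{z\in Z}\ \{-\langle\tilde b_t,z\rangle+9G\sqrt t\,V(r_{t-1},z)\},\\
p_t&\in\operatorname*{argmin}_{x\in X}\ \langle r_t,\ell_t(x)\rangle .
\end{aligned}
$$

After step $T$, form

$$U=\max_i\,(F(x_T)-\theta e)_i,\qquad L=\min_{x\in X}\operatorname{avg}\langle r_t,\ell_t(x)-\theta e\rangle,\qquad \bar z=\operatorname{avg}r_t .$$

Return $(x_T,\bar z,L,U)$ as soon as $U-L\le(1-\mu)\epsilon$, where $\mu\in(\frac12,1)$ is fixed.

These averages are the closed forms of the recursions in [1]. The smoothing formula there leaves $\eta^0$ undefined, and we have taken $\eta^0=\eta^1$. Another finite choice affects only the estimate of $d_1$ below, adding $O(T^{-2})$ to (5).

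**Outer loop (LCG).** Start from $\theta_1=\min_{x\in X}\{f(x_0)+\langle g_0,x-x_0\rangle\}$ with $g_0\in\partial f(x_0)$. Then $\Delta=f^*-\theta_1$ satisfies $0\le\Delta\le(M_0+\|g_0\|_*)D$.

Call $k$ runs CGO at level $\theta_k$ and returns $(x^k,\bar z^k,L_k,U_k)$. If $U_k\le\epsilon$, output $x^k$. Otherwise set

$$\gamma_k=\langle\bar z^k,e\rangle,\qquad\theta_{k+1}=\theta_k+L_k/\gamma_k.$$

**Theorem B.** *After $T$ steps of any CGO call,*

$$U-L\le\rho_T+\frac{(18\bar V+\frac34)\,G}{\sqrt{T+1}}. \tag{5}$$

*LCG is well defined and outputs an $\epsilon$-solution after at most $2+\log_{2\mu}\max\{1,\Delta/(\mu\epsilon)\}$ calls. It therefore performs $O(\epsilon^{-2}\log(1/\epsilon))$ CGO iterations in total, in both the smooth and the structured nonsmooth case.*

*Proof.* **Length of a call.** Let $z$ be a vertex of $Z$ with $U=\langle z,F(x_T)-\theta e\rangle$. The Lemma gives $U\le\operatorname{avg}\langle z,b_t\rangle+\rho_T$. The choice of $p_t$ gives $L\ge\operatorname{avg}\langle r_t,b_t\rangle$. Thus

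$$U-L\le\rho_T+\operatorname{avg}\langle b_t,z-r_t\rangle. \tag{6}$$

Put $\sigma_t=9Gt^{3/2}$ and, for this computation only, write $r_{T+1}=z$. The optimality condition for $r_t$ gives

$$
\begin{aligned}
t\langle\tilde b_t,z-r_t\rangle&\le\sigma_t\langle\nabla\nu(r_t)-\nabla\nu(r_{t-1}),z-r_t\rangle\\
&=\sigma_t\big[V(r_{t-1},z)-V(r_t,z)-V(r_{t-1},r_t)\big].
\end{aligned}
$$

Since $\sigma_t$ increases, the first two terms sum to at most $\sigma_T\bar V-\sigma_TV(r_T,r_{T+1})$. Shifting the index in the third term yields

$$\sum_{t=1}^Tt\langle\tilde b_t,z-r_t\rangle\le\sigma_T\bar V-\sum_{t=1}^T\frac{\sigma_t}2|r_{t+1}-r_t|^2 .$$

Let $d_t=t(b_t-b_{t-1})$. Then $d_0=0$ and $t(b_t-\tilde b_t)=d_t-d_{t-1}$, so summation by parts gives

$$\sum_{t=1}^Tt\langle b_t-\tilde b_t,z-r_t\rangle=\sum_{t=1}^T\langle d_t,r_{t+1}-r_t\rangle .$$

Add the last two displays and complete the squares. Since $|d_t|\le3Gt$ by part (a) of the Lemma,

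$$\sum_{t=1}^Tt\langle b_t,z-r_t\rangle\le\sigma_T\bar V+\sum_{t=1}^T\frac{|d_t|^2}{2\sigma_t}\le9G\bar VT^{3/2}+\frac G2\sum_{t=1}^T\sqrt t .$$

Dividing by $A_T$ and using (3) and (6) proves (5).

**Number of calls.** Since $\ell_t\le F$ and $r_t\ge0$,

$$L_k\le\langle\bar z^k,F(x)-\theta_ke\rangle\qquad\text{for all }x\in X. \tag{7}$$

Suppose call $k$ does not terminate LCG. Then $U_k>\epsilon$, so $L_k\ge U_k-(1-\mu)\epsilon>\mu U_k>\mu\epsilon$. We evaluate (7) at two points.

At $x=x^*$, it gives $0<L_k\le\gamma_k(f^*-\theta_k)$. Hence $\gamma_k>0$ and $\theta_k<\theta_{k+1}\le f^*$. All levels therefore lie in $[\theta_1,f^*]$. It follows that $L_k\le\gamma_k\Delta$, and that any output of LCG is an $\epsilon$-solution.

At $x=x^{k-1}$, for $k\ge2$, it gives $L_k\le U_{k-1}-\gamma_k(\theta_k-\theta_{k-1})$. Dividing by $L_{k-1}$, we get

$$\frac{L_k}{L_{k-1}}+\frac{\gamma_k}{\gamma_{k-1}}\le\frac{U_{k-1}}{L_{k-1}}<\frac1\mu .$$

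By the AM–GM inequality, $\gamma_kL_k\le(2\mu)^{-2}\gamma_{k-1}L_{k-1}$. Since $\gamma_1L_1\le\Delta$,

$$(\mu\epsilon)^2<L_k^2\le\Delta\,\gamma_kL_k\le\Delta^2(2\mu)^{-2(k-1)} .$$

So every nonterminating call has $k<1+\log_{2\mu}(\Delta/(\mu\epsilon))$. ∎

## 5. The nonconvex consequence

The nonconvex bound $O(\epsilon^{-3}\log(1/\epsilon))$ of [1, Corollary 3.1] comes from the convex theorem by a proximal point reduction. We include that reduction, which is not new, to show that its logarithm also disappears. Our version adds one initial solve, to start from a nearly feasible point, and uses a different constant in the inner tolerance.

Let the norm be Euclidean, and let the $h_i$ be as in the smooth case. Let $f$ be $M_0$-Lipschitz with $\lambda$-Lipschitz gradient, but possibly nonconvex. As in [1], assume there is a Slater point $\tilde x\in\operatorname{ri}X$ with $h_i(\tilde x)\le-s<0$ for all $i$.

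A point $u\in X$ is *$(\epsilon,\epsilon)$-near-KKT* if there are a feasible $w$ and a vector $y\ge0$ such that each of

$$\|u-w\|^2,\qquad\sum_i|y_ih_i(w)|,\qquad\operatorname{dist}^2\Big(\nabla f(w)+\sum_iy_i\nabla h_i(w),\,-N_X(w)\Big)$$

is at most $\epsilon$. Here $N_X(w)$ is the normal cone.

**Corollary.** *Such a point can be computed with $O(\epsilon^{-3})$ LMO calls and gradient evaluations.*

*Proof.* Put

$$\Lambda=\frac{M_0D+\lambda D^2}{s},\qquad\delta=\frac{\epsilon}{1+\Lambda}\min\Big\{\frac\lambda2,\frac1{16\lambda}\Big\},\qquad J=\Big\lceil\frac{16\lambda M_0D}\epsilon\Big\rceil .$$

Take any $u_{-1}\in X$. For $j=0,\dots,J$, compute a $\delta$-solution $u_j$ for the objective $g_j=f+\lambda\|\cdot-u_{j-1}\|^2$ under the original constraints. Each $g_j$ is $\lambda$-strongly convex, $3\lambda$-smooth and $(M_0+2\lambda D)$-Lipschitz. By Theorem A, the total cost is $O(J\delta^{-2})=O(\epsilon^{-3})$.

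Choose $j\ge1$ minimizing $f(u_{j-1})-f(u_j)$. By telescoping, this difference is at most $M_0D/J$. Slater's condition provides a KKT pair $(w,y)$ for subproblem $j$, and strong convexity gives

$$\tfrac\lambda2\|x-w\|^2\le g_j(x)-g_j(w)+\langle y,h(x)\rangle\qquad(x\in X).$$

Taking $x=\tilde x$ gives $\|y\|_1\le\Lambda$. Taking $x=u_j$ gives $\|u_j-w\|^2\le2(1+\Lambda)\delta/\lambda\le\epsilon$. Taking $x=u_{j-1}$ and using $g_j(w)\ge f(u_j)-\delta$ gives

$$\|\nabla g_j(w)-\nabla f(w)\|^2=4\lambda^2\|w-u_{j-1}\|^2\le8\lambda\Big(\frac{M_0D}J+(1+\Lambda)\delta\Big)\le\epsilon .$$

Since $(w,y)$ satisfies the exact KKT conditions for $g_j$, the point $u_j$ is $(\epsilon,\epsilon)$-near-KKT for $f$. ∎

## 6. Comparison with the original proof

The proof of the convex theorem in [1] passes through twelve auxiliary statements: Lemmas 2.1–2.3, A.1–A.3, A.5 and B.1, Theorems 2.1, 2.2 and A.1, and Corollary B.2. Three of them are quoted from a textbook, and the nonsmooth rate (Theorem A.1) is proved only in outline. Sections 2 and 4 replace all twelve, through three changes.

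1. **The primal and dual estimates are separated.** The Lemma holds for arbitrary points $p_t$, and the LMO bounds $L$ term by term. This gives (6) without a recursion for a primal–dual gap function.
2. **The smoothing approaches $F$ from above.** Since $H^t$ decreases in $t$, changing the smoothing parameter only helps the telescoping sum. There are no drift terms and no second analysis for nonsmooth data.
3. **The value function is not needed.** Evaluating (7) at $x^*$ and at the previous output gives well-definedness, correctness and the number of calls.

If only the complexity bound is wanted, Sections 2 and 3 are a complete proof of a stronger one. There, choosing the level after the LMO call makes a single cross term nonpositive, and this replaces the analysis of both loops.

## References

1. Y. Cheng, G. Lan, S. Masiha, H. E. Romeijn. Projection-free functional constrained optimization for risk aversion and sparsity control. arXiv:2210.05108.
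2. G. Lan, H. E. Romeijn, Z. Zhou. Conditional gradient methods for convex optimization with general affine and nonlinear constraints. *SIAM J. Optim.* 31 (2021).
3. K. Asgari, M. J. Neely. Nonsmooth projection-free optimization with functional constraints. arXiv:2311.11180.
4. X. Wang, T. K. Pong, Z. Woodstock. A conditional-gradient-based single-loop augmented Lagrangian method for inequality constrained optimization. arXiv:2605.22539.
5. C. Lemaréchal, A. Nemirovskii, Yu. Nesterov. New variants of bundle methods. *Math. Program.* 69 (1995).
6. Z. Harchaoui, A. Juditsky, A. Nemirovski. Conditional gradient algorithms for norm-regularized smooth convex optimization. *Math. Program.* 152 (2015).
7. A. Y. Aravkin, J. V. Burke, D. Drusvyatskiy, M. P. Friedlander, S. Roy. Level-set methods for convex optimization. *Math. Program.* 174 (2019).
8. Q. Deng, G. Lan, Z. Lin. Uniformly optimal and parameter-free first-order methods for convex and function-constrained optimization. arXiv:2412.06319.
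9. D. Blackwell. An analog of the minimax theorem for vector payoffs. *Pacific J. Math.* 6 (1956).
10. M. J. Neely. *Stochastic Network Optimization with Application to Communication and Queueing Systems.* Morgan & Claypool, 2010.
11. G. van den Bergen. Ray casting against general convex objects with application to continuous collision detection. Manuscript, 2004.
12. D. Dadush, C. Hojny, S. Huiberts, S. Weltge. A simple method for convex optimization in the oracle model. arXiv:2011.08557.
13. J. Abernethy, J.-K. Wang. On Frank–Wolfe and equilibrium computation. *NeurIPS*, 2017.
14. T. Radzik. Newton's method for fractional combinatorial optimization. *FOCS*, 1992.
15. Yu. Nesterov. Smooth minimization of non-smooth functions. *Math. Program.* 103 (2005).
16. M. Jaggi. Revisiting Frank–Wolfe: projection-free sparse convex optimization. *ICML*, 2013.
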